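# Mutation invariance of δ-graded link Floer homology via one extra basepoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zibrowius's theorem that Conway mutation preserves the δ-graded link Floer homology of links in integer homology spheres. The original proof computes three bordered sutured bimodules. We compute none. The main symmetry comes instead from two spatial graphs that differ only in the colours of their vertices.

## 1. Introduction

Coefficients are in $\mathbb F=\mathbb Z/2$.

**Theorem 1** (Zibrowius [Z23]). *Let $L$ be a link in an integer homology 3-sphere, and let $L'$ be obtained from $L$ by Conway mutation. Then $\widehat{HFL}(L)\cong\widehat{HFL}(L')$ as relatively δ-graded vector spaces.*

**Previous work.** The bigraded groups are not mutation invariant [OS04]. Theorem 1 was conjectured by Baldwin and Levine [BL], verified for families of mutants in [LC1, LC2, Z20], and proved in [Z23]. I know of no other proof. The recent mutation theorem of [KWZ] concerns Khovanov homology.

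The proof in [Z23] starts from [Z20], which assigns a multicurve $\Gamma(T)$ to each four-ended tangle $T$ and proves a gluing theorem. The difficulty is to show that $\Gamma(T)$ is symmetric under mutation. This is done in three steps.

**What is new.** We keep Zibrowius's starting point and plan, and give a simpler proof of each step.

1. *Conjugation symmetry.* In [Z23, §§4–6] this requires a stabilization theorem, a half-identity bimodule, a conjugation bimodule with 32 generators, and a computation of its action on curves. The last two fill eight full-page figures. We use a single $\mathbb F[x]$-module $E(T)$, the Floer homology of a closure of $T$ with one extra basepoint. Its symmetry is the ordinary conjugation $(\Sigma,\alpha,\beta)\mapsto(-\Sigma,\beta,\alpha)$ (§3).

2. *The shape of the curves.* In [Z23, §§1, 3] the curve-simplification algorithm is lifted to the minus theory, and this is followed by a peg-board argument and a case analysis. We use one identity on homology, $\Phi\Psi+\Psi\Phi=1$ (§4).

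3. *Compatibility with twisting.* In [Z23, §2] this is another bimodule computation. We give one Heegaard diagram that presents both a tangle and its twist (§5).

No result of [Z23] is used. Apart from standard Heegaard Floer theory, we quote the five statements in §2.4. Four are foundations from [Z20] on which [Z23] also rests. They include the gluing theorem, whose proof uses bordered sutured theory. The fifth is invariance under Heegaard moves.

**Sources of ideas.** Proposition 2 has a precursor at $x=0$ in the symmetry between opposite sites of a tangle [Z19]. Conjugation for bipartite graphs appears in [B]. The operators $\Phi,\Psi$ are basepoint actions as in [S, Ze]. The "unfolding" in §5 is the operation that [Z23] obtains from its twist bimodule, and we interpret it on curves in the same way.

## 2. Background

### 2.1 The sphere

Let $S^2=\mathbb R^2/(v\sim\pm v+2\mathbb Z^2)$, and mark the images $1,2,3,4$ of $(0,1),(0,0),(1,0),(1,1)$. The image of the unit square is the *front*, the rest is the *back*, and their common boundary is the *equator*. The marked points cut the equator into four arcs, called *sites*:
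$$a=12,\qquad b=23,\qquad c=34,\qquad d=41.$$
Horizontal lines of even height cover $b$, and those of odd height cover $d$.

Translation by $(0,1)$ and by $(1,0)$ induces involutions $\sigma$ and $\rho$. They permute the marked points by $(12)(34)$ and $(14)(23)$, and both exchange front and back. They generate the mutation group $K\cong(\mathbb Z/2)^2$.

Let $\tau$ be the half twist along $c$ in which $3$ passes through the back, and let $\tau'$ be the corresponding half twist along $d$. Up to isotopy and inversion, they are induced by the shears $(s,t)\mapsto(s,t+s)$ and $(s,t)\mapsto(s+t,t)$. These shears generate $SL_2(\mathbb Z)$ and normalize $K$.

A *tangle* $T$ is a properly embedded compact 1-manifold with four ends in a homology ball $M$, together with an identification of $(\partial M,\partial T)$ with the marked sphere. Composing the identification with a mapping class $g$ gives $gT$. A Conway sphere splits a link in a homology sphere as $T'\cup T$, and its mutants are $T'\cup\kappa T$ for $\kappa\in K$.

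### 2.2 Tangle complexes

We recall the construction of [Z20, §2]. A diagram of $T$ consists of $(\Sigma,\alpha,\beta)$, a distinguished circle $\alpha_0\in\alpha$ carrying marked points $1,2,3,4$, and a set $\mathbf o$ of two basepoints per closed component of $T$.

Compressing $\Sigma$ along $\alpha\setminus\alpha_0$ gives $\partial M$, with equator $\alpha_0$, and one sphere per closed component. Compressing along $\beta$ gives one sphere per component of $T$. Each sphere other than $\partial M$ carries two of the points and is filled with a ball containing a trivial arc.

Place basepoints $p_i$ and $q_i$ just to the front and back of the marked point $i$. We take the diagram to be *admissible*: every nonzero periodic domain avoiding the basepoints has coefficients of both signs.

The module $C^-(T)$ is free over $\mathbb F[p_1,\dots,p_4,q_1,\dots,q_4]$ on $\mathbb T_\alpha\cap\mathbb T_\beta$. The map $\partial$ counts holomorphic discs $\phi$ of index one avoiding $\mathbf o$, with label $\prod_i p_i^{n_{p_i}(\phi)}q_i^{n_{q_i}(\phi)}$. The relative δ-grading is
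$$\delta(\mathbf v)-\delta(\mathbf u)=\mu(\phi)-\tfrac12\sum_i\big(n_{p_i}(\phi)+n_{q_i}(\phi)\big)-n_{\mathbf o}(\phi),\qquad\phi\in\pi_2(\mathbf u,\mathbf v).\tag{1}$$
It does not depend on an orientation of $T$. We fix an arbitrary absolute lift.

Each generator has a site, namely the one containing its point on $\alpha_0$. The number $n_{p_i}(\phi)-n_{q_i}(\phi)$ counts with sign how often $\partial\phi$ passes the point $i$. So if we set $p_iq_i=0$ for all $i$, each surviving label is a path, possibly trivial, in one of the cycles
$$a\xrightarrow{p_1}d\xrightarrow{p_4}c\xrightarrow{p_3}b\xrightarrow{p_2}a,\qquad a\xrightarrow{q_2}b\xrightarrow{q_3}c\xrightarrow{q_4}d\xrightarrow{q_1}a.$$
The result is the *peculiar module* $C(T)$. Morphisms and homotopies of peculiar modules are likewise matrices of sums of paths. We write paths from left to right.

We use the usual cancellation lemma. An invertible arrow $u\to v$ with trivial label can be deleted together with its ends, provided that each zigzag $u'\to v\leftarrow u\to v'$ is replaced by its composite.

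### 2.3 Curves

A *curve* is an unoriented, nontrivial, primitive free homotopy class of loops in the four-punctured sphere, with an indecomposable finite-dimensional local system and a grading as defined below. Draw it so that the equator cuts it into *segments*, each joining two different sites. The segments lie alternately in the front and in the back.

A curve $\gamma$ defines a peculiar module $\Pi(\gamma)$. At each crossing with the equator put the fibre of the local system. A front segment gives two opposite arrows, labelled by the shortest $p$-paths between its sites, with parallel transport as coefficient. A back segment gives two $q$-arrows in the same way.

A *grading* assigns degrees to the crossings so that an arrow of length $k$ raises degree by $1-k/2$. Any two gradings differ by a constant. A *multicurve* is a finite multiset of curves, and $\Pi$ extends by direct sum.

### 2.4 Quoted results

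**(P1)** [Z20, Definition 2.16, Theorem 2.17]. The relatively graded homotopy type of $C(T)$ is an invariant of $T$. If $T$ joins $i$ to $j$ and $k$ to $l$, then on $C^-(T)$
$$\partial^2=p_1p_2p_3p_4+q_1q_2q_3q_4+p_iq_ip_jq_j+p_kq_kp_lq_l.$$

**(P2)** [Z20, Theorem 0.4 and §4], based on [HRW]. Every graded peculiar module is homotopy equivalent to $\Pi(\Gamma)$ for a unique multicurve $\Gamma$. We write $\Gamma(T)$ for the multicurve of $C(T)$.

**(P3)** [Z20, Corollary 4.48 and proof of Corollary 5.7]. Fix $i,j$, and write $C_{ij}$ for the complex obtained from a peculiar module $C$ by setting $p_i=q_j=0$. If $C_{ij}\simeq C'_{ij}$, then $C\simeq C'$, with gradings.

**(P4)** [Z20, Theorem 5.9]. If $L=T'\cup T$ and $\overline{T'}$ is the mirror of $T'$, then, with relative δ-gradings,
$$\widehat{HFL}(L)^{\oplus e}\cong H_*\operatorname{Mor}\big(C(\overline{T'}),C(T)\big).$$
Here $e=2$ if all four open strands lie on one component of $L$, and $e=1$ otherwise. When $e=2$ the two copies have the same grading.

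For the last statement, take a multi-pointed Heegaard diagram of a homology sphere $Y$. The α-discs cut their handlebody into balls. Put a black vertex in each ball and join it radially to the basepoints on its boundary. Do the same for β with white vertices. This gives a bipartite graph $G\subset Y$ with one edge per basepoint.

Give one basepoint the weight $x$ and *block* the others, meaning that discs may not cross them. Assume that every vertex meets a blocked edge, and that the diagram is admissible for the blocked basepoints.

**(G)** [AE15, Theorem 1.1; AE20, §2.2]. The homotopy type of the resulting Floer complex over $\mathbb F[x]$ depends only on the isotopy class of $G$, with its colours and its weighted edge.

This is the invariance theorem for the complement of $G$, with one meridional suture per edge. When the blocked edges form a link, the equivalences preserve the relative δ-grading of that link, with $\deg x=0$. Indeed, they are the usual maps for Heegaard moves. They count the same holomorphic curves as the maps for the link, with powers of $x$ attached.

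Finally, a diagram of $T$ becomes a diagram of $\sigma T$ on renaming $p_i\leftrightarrow q_{\sigma(i)}$, and likewise for $\rho$. Hence
$$\Gamma(\kappa T)=\kappa\Gamma(T)\qquad(\kappa\in K),\tag{2}$$
where $\kappa$ carries the degrees of crossings along.

## 3. The module $E(T)$ and its symmetry

In $C(T)$ substitute
$$p_1=p_4=q_2=1,\qquad p_2=q_1=q_4=0,\qquad q_3=x,\qquad p_3=y.\tag{3}$$
By (P1) this gives a chain complex $D(T)$ over $R=\mathbb F[x,y]/(xy)$. Add $0,\frac12,1,\frac12$ to the degrees at the sites $a,b,c,d$. The right side of (1) becomes
$$\mu-n_{p_2}-n_{p_3}-n_{q_1}-n_{q_4}-n_{\mathbf o},\tag{4}$$
so $\deg x=0$ and $\deg y=1$. Define the graded $\mathbb F[x]$-module
$$E(T)=H_*(D(T)/y).$$

**Proposition 2.** *If $T$ does not join $1$ to $3$, then $E(T)\cong E(\sigma T)$ as graded $\mathbb F[x]$-modules, with no shift.*

*Proof.* The complexes $D(T)/y$ and $D(\sigma T)/y$ come from the same diagram. They have the same grading and the same blocked basepoints $p_2,p_3,q_1,q_4,\mathbf o$. The basepoint of weight $x$ is $q_3$ in the first complex and $p_4$ in the second.

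The diagram is admissible for the blocked basepoints. Indeed, for a periodic domain the number $m=n_{p_i}-n_{q_i}$ is independent of $i$. If the domain is nonnegative and avoids the blocked points, then $m=n_{p_1}\ge0$ and $-m=n_{q_2}\ge0$. So $m=0$, the domain avoids all basepoints, and it is zero.

*The two graphs.* The diagram presents $Y=M\cup B^3$. The disc bounded by $\alpha_0$ cuts $B^3$ into a front half and a back half, with black vertices $P$ and $Q$. The blocked basepoints give the link
$$L_0=T\cup P2\cup P3\cup Q1\cup Q4,$$
where $P2$ denotes a straight segment, and so on. Its δ-grading is (4). Each open strand of $T$ carries one white vertex.

The basepoint $q_3$ adds an edge that goes from $Q$ to the end $3$ and then runs parallel to the strand as far as its white vertex. Slide this vertex along the strand to $3$. The first graph becomes $G=L_0\cup Q3$, with a white vertex at $3$. In the same way, the second becomes $G'=L_0\cup P4$, with a white vertex at $4$.

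Move $P$ close to the midpoint of $b$, and $Q$ close to the midpoint of $d$. In either graph the five segments now project injectively to the equatorial disc. So both graphs are isotopic to the union of $T$ with this planar tree:

```
   1         4
    \___ ___/
        |
        | x
     ___|___
    /       \
   2         3
```

In $G$ the upper trivalent vertex is black and the lower one is white. In $G'$ these colours are reversed.

Away from the closed components of $T$, each graph has two further vertices. For $G$ they are $P$, on the leg $2$, and the white vertex of the strand not ending at $3$. For $G'$ they are $Q$, on the leg $1$, and the white vertex of the strand not ending at $4$. Extend each open strand along its two legs. There are two cases.

- If the strands are $12$ and $34$, then in each graph both vertices lie on the extended strand $12$.
- If the strands are $14$ and $23$, then in each graph one vertex lies on each extended strand.

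On a closed component of $T$, the two vertices can be exchanged by sliding. Thus $G'$ is isotopic to $G$ with its colours exchanged.

*Conjugation.* Passing from $(\Sigma,\alpha,\beta)$ to $(-\Sigma,\beta,\alpha)$ exchanges the colours and leaves the graded complex unchanged. By (G), $D(T)/y\simeq D(\sigma T)/y$ up to a grading shift.

At $x=1$ the two graded complexes are identical. Their homology is $\widehat{HFL}(L_0)$, possibly doubled. It is finite-dimensional, and it is nonzero by the spectral sequence to a sum of copies of $\widehat{HF}(Y)$ [OS08]. Such a graded vector space is not isomorphic to a nontrivial shift of itself, so the shift is zero. ∎

## 4. What $E(T)$ says about the curves

The punctured sphere retracts onto the graph formed by the two paths
$$a\xrightarrow{p_1}d\xrightarrow{p_4}c\xrightarrow{p_3}b\quad\text{(front)},\qquad a\xrightarrow{q_2}b\xrightarrow{q_3}c\xrightarrow{q_4}d\quad\text{(back)}.$$
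Collapsing the maximal tree $\{p_1,p_4,q_2\}$ identifies the fundamental group with the free group on
$$x=q_3,\qquad y=p_3,\qquad z=q_4.$$
A curve traces a loop in this graph without backtracking, so it spells a cyclically reduced word. The letters $y^{\pm1}$ and $z^{\pm1}$ record, in order, its crossings with $b$ and $d$.

The loop $y$ has no grading, since its arrows $p_2$ and $q_2$ would both raise degree. Curves are primitive, so the next lemma covers all of them.

**Lemma 3.** *After the substitution (3), $\Pi(\gamma)$ is homotopy equivalent to the following complex.*

(a) *If the word of $\gamma$ is $x^{\pm1}$, it is $R^m\xrightarrow{x+A}R^m$, where $A$ is the monodromy for a fixed orientation.*

(b) *If the word involves $z$ but not $y$, it is zero.*

(c) *If the word involves $y$ and another letter, cut it cyclically into syllables, which are alternately powers of $y$ and words in $x,z$. The complex is a polygon with one side per syllable and a fibre of the local system at each vertex. A side $x^k$ or $y^k$ carries an arrow, equal to $x^{|k|}$ or $y^{|k|}$ times parallel transport. It points forward if $k>0$ and backward if $k<0$. A side involving $z$ carries no arrow.*

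*Proof.* Start with the polygon whose vertices are the crossings of $\gamma$ and whose sides are its segments. Each side spells a word, possibly empty. Of the two arrows of a segment, one contains $p_2$ or $q_1$ and vanishes. The other runs along the graph above. It vanishes if the word involves $z$, and otherwise its label is the word read in the direction of the arrow. This proves (a), since the curve $x$ has two segments.

If two adjacent arrows are composable, then one contains $p_i$ and the other $q_i$ for some $i$. Both survive (3), so $i=3$. Thus an arrow labelled $1$ is never composable with a neighbour.

If there are at least four sides, cancelling an arrow labelled $1$ merges three consecutive sides into one. When both outer sides carry arrows, these point the same way around the polygon, and the new arrow is their product. Otherwise the merged word involves $z$ and there is no new arrow. So the description of the arrows persists, and arrows labelled $1$ are still not composable with their neighbours.

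Repeat this step. In case (c) we end with one side per syllable. In case (b) we end with two sides and a single arrow, labelled $1$. ∎

**Proposition 4.** *Let $T$ be any tangle.*

(i) *A component of $\Gamma(T)$ that misses $d$ is either the curve $x$, or a curve $x^nyx^{-n}y^{-1}$ with $n\ge1$ and trivial local system.*

(ii) *A component that meets $d$ crosses $d$ between any two consecutive crossings with $b$.*

(iii) *The graded module $E(T)$ determines the components that miss $d$, with their gradings, local systems and multiplicities.*

*Proof.* Write $D=D(T)$ and $V=H_*(D/(x,y))$.

*Two operators.* In $C^-(T)$ make the substitution (3), except that $p_2=u$ is kept as a variable. By (P1), $\partial^2=uy(1+\varepsilon x)$, where $\varepsilon=1$ if $T$ joins $2$ to $3$ and $\varepsilon=0$ otherwise. Write
$$\partial\equiv\partial_0+y\Phi+u\Psi+uyJ\pmod{y^2,\,u^2},$$
with coefficient matrices over $\mathbb F[x]$. Here $\partial_0$ is the differential of $D/y$. The coefficients of $y$, $u$ and $uy$ in $\partial^2$ show that $\Phi,\Psi$ are chain maps of $D/y$ with $\Phi\Psi+\Psi\Phi\simeq1+\varepsilon x$. Hence
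$$\Phi\Psi+\Psi\Phi=1\quad\text{on }V.\tag{5}$$

For $r\geq1$ and $v,v'\in V$, write $v\leadsto_r v'$ if $v,v'$ are represented modulo $x$ by chains $\tilde v,\tilde v'\in D/y$ with $\partial_0\tilde v=x^r\tilde v'$. Let $Z_r$ be the set of $v$ for which such a $v'$ exists. Being chain maps, $\Phi$ and $\Psi$ preserve $\leadsto_r$ and $Z_r$.

The relations $\leadsto_r$ are homotopy invariants of $D$. So is the action of $\Phi$ on $V$, because it is the Bockstein map of $D/x$. We may therefore read both from Lemma 3.

Only the polygons contribute to $V$. It is the sum of their vertex spaces, and $\Phi$ is the sum of the arrows labelled $y^1$. Modulo $y$, a polygon is a direct sum of isolated vertices and arrows $x^k$. This gives two facts.

- **(A)** $Z_r$ is the sum of all vertex spaces except the tails of arrows $x^k$ with $k<r$.
- **(B)** If $v\leadsto_r v'$ and $t\xrightarrow{x^r}t'$ is an arrow, then the $t'$-component of $v'$ is the transport of the $t$-component of $v$.

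*The $y$-arrows.* Each vertex lies on exactly one $y$-arrow $s\xrightarrow{y^k}t$. For $0\ne v\in t$ we have $\Phi v=0$, so $v=\Phi\Psi v$ by (5). Therefore $k=1$, and $\Psi v$ has a nonzero $s$-component. Since $\Phi$ and $\Psi$ preserve $Z_r$, fact (A) gives
$$s\subset Z_r\iff t\subset Z_r.$$
So if one end of a $y$-arrow is the tail of an arrow $x^n$, then so is the other.

*The $x$-arrows.* A polygon with an arrow $x^n$ therefore contains arrows
$$s\xrightarrow{y}t,\qquad s\xrightarrow{x^n}s',\qquad t\xrightarrow{x^n}t'.$$
Take $0\ne v\in s$, and let $v'\in s'$ be its transport. Then $v\leadsto_n v'$, so $\Phi v\leadsto_n\Phi v'$. By (B), the $t'$-component of $\Phi v'$ is the transport of $\Phi v$, which is nonzero. So there is an arrow $s'\xrightarrow{y}t'$, and the two transports from $s$ to $t'$ agree. The polygon is thus the square $x^nyx^{-n}y^{-1}$, with trivial monodromy.

A polygon not involving $z$ has an $x$-arrow, which proves (i). A polygon involving $z$ can have none. Its syllables are therefore alternately $y^{\pm1}$ and words involving $z$, which proves (ii).

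For (iii), the components meeting $d$ contribute free modules to $E(T)$. A curve $x$ contributes $\operatorname{coker}(x+A)$, on which $x$ acts invertibly and which determines $A$ up to conjugacy. A square contributes $(\mathbb F[x]/x^n)^2$. Each of these torsion modules lies in a single degree, because $\deg x=0$ and $\deg y=\deg\partial=1$. That degree determines the grading of the curve. Now apply the structure theorem for finitely generated $\mathbb F[x]$-modules in each degree. ∎

**Lemma 5.** *The involution $\rho$ fixes every curve listed in Proposition 4(i).*

*Proof.* The curve $x$ runs from $a$ to $c$ through the back and returns through the front. Since $\rho$ exchanges $a$ with $c$ and front with back, it preserves this oriented curve, and hence its local system.

For the other curves, base the fundamental group on $b$. The loops $\ell_2=p_2q_2$ and $\ell_3=q_3p_3$ around $2$ and $3$ are exchanged by $\rho$. We have $x=\ell_3\ell_2$ and $y=\ell_2^{-1}$. So $x^nyx^{-n}y^{-1}$ is conjugate to $(\ell_2\ell_3)^n(\ell_3\ell_2)^{-n}$, which $\rho$ sends to its inverse. The unoriented curve and its trivial local system are preserved.

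In both cases $\rho$ preserves the multiset of degrees, so it does not shift the grading. ∎

## 5. Twisting

**Proposition 6.** *The action of $\tau$ lifts to graded curves so that $\Gamma(\tau T)=\tau\Gamma(T)$, up to an overall shift. The lift preserves the multiset of degrees of a curve's crossings with $a\cup c$, and it fixes every curve that misses $a\cup c$. The same holds for $\tau'$ and $b\cup d$.*

*Proof.* The statement for $\tau'$ follows from that for $\tau$ by cyclic relabelling.

*Step 1: one diagram for both tangles.* In an admissible diagram of $T$, the β-curves cross a thin neighbourhood of $c$ in a bundle of parallel arcs. Add marked points $3',4'$ that cut $c$ into sites $c_-,c_0,c_+$. Isotope the bundle into this zigzag:

```
 front         |            .----------.
               |            |          |
 ---b--- 3 ----+---- 3' ----+--- 4' ---+---- 4 ---d---
               |            |          |
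 back          '------------'          |
              c_-          c_0        c_+
```

Now $q_3$ and $q_{4'}$ lie in the same region, and so do $p_{3'}$ and $p_4$.

With the marked points $1,2,3,4$, the diagram still presents $T$. We can slide $3$ to $4'$ through the back and $4$ to $3'$ through the front without meeting β. This motion is the half twist $\tau$, so with the marked points $1,2,3',4'$ the diagram presents $\tau T$. For the same reason, a curve $\gamma$ drawn with these zigzags represents $\tau\gamma$ relative to $1,2,3',4'$.

The first diagram is admissible because finger moves preserve admissibility. So is the second: a periodic domain avoiding $p_1,q_1$ has no boundary on $\alpha_0$, so it avoids one set of basepoints exactly when it avoids the other.

*Step 2: one complex for both tangles.* The complexes $C(T)_{43}$ and $C(\tau T)_{34}$ block the same regions, so they count exactly the same discs. Label each disc by its boundary path on the equator with six marked points. The labels are subpaths of
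$$c_-\xrightarrow{p_3}b\xrightarrow{p_2}a\xrightarrow{p_1}d,\qquad c_+\xrightarrow{q_4}d\xrightarrow{q_1}a\xrightarrow{q_2}b,\qquad c_-\xrightarrow{q_{3'}}c_0,\qquad c_+\xrightarrow{p_{4'}}c_0.$$
We obtain a complex $\widetilde C$ with
$$\widetilde C\big|_{q_{3'}=p_{4'}=1}=C(T)_{43},\qquad\widetilde C\big|_{p_3=q_4=1}=C(\tau T)_{34}.$$
Put $m_i=n_{p_i}-n_{q_i}$. Changing the marked points changes the right side of (1) by $\frac12(m_3+m_{3'}-m_{4'}-m_4)$. So the second grading is obtained from the first by subtracting $\frac12,1,\frac12$ at $c_-,c_0,c_+$.

*Step 3: recovering $\widetilde C$ from the curves.* The coefficients of $q_{3'}$ and $p_{4'}$ are chain maps $f_\pm$ from the generators at $c_\pm$ to those at $c_0$, where the differentials are the arrows with trivial label. We claim that both are quasi-isomorphisms.

To see this for $f_-$, erase $p_{3'},q_{3'}$ and block all the other basepoints. The resulting Floer complex splits by sites, compatibly with isotopies of β, and the summand at $c_-\cup c_0$ is the cone of $f_-$. Undoing the zigzag across $3'$ crosses no remaining basepoint and leaves no generator at that site. So the cone is acyclic. For $f_+$, use $4'$ instead.

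Call a complex *reduced* if no arrow has trivial label. In a reduced complex $N$ with $p_4=q_3=0$, no arrow ends at $c$. Define its *unfolding* $N^\sharp$ by replacing each generator $v$ at $c$ with
$$v_-\xrightarrow{q_{3'}}v_0\xleftarrow{p_{4'}}v_+,$$
and attaching the $p$-arrows of $v$ to $v_-$ and its $q$-arrows to $v_+$. Isomorphisms unfold in the same way, with their trivially labelled part at $c$ acting on all three copies.

Cancel all arrows of $\widetilde C$ with trivial label. Then $f_\pm$ become isomorphisms, so $\widetilde C\simeq N^\sharp$ for some reduced $N$. Setting $q_{3'}=p_{4'}=1$ and cancelling gives
$$N\simeq C(T)_{43}\simeq\Pi(\Gamma(T))_{43}.$$
A homotopy equivalence between these reduced complexes is an isomorphism, since the nontrivial paths span a nilpotent ideal. Hence $\widetilde C\simeq(\Pi(\Gamma(T))_{43})^\sharp$.

*Step 4: reading off the twisted curves.* Set $p_3=q_4=1$ in this unfolding. We get a fibre for each crossing of the zigzag drawing of $\Gamma(T)$, and for each segment its arrow avoiding $p_{3'},q_{4'}$.

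The front segments from $c_-$ to $b$ and the back segments from $c_+$ to $d$ now bound bigons with the equator, and their arrows have trivial label. Cancelling such an arrow joins the two neighbouring segments and multiplies their labels and transports, exactly as removing the bigon does. The joined segment has just one end on $c_0$, so no new bigon appears. Thus
$$C(\tau T)_{34}\simeq\Pi(\tau\Gamma(T))_{34}.$$

The same procedure grades $\tau\gamma$ for any graded curve $\gamma$. By Step 2, $v_0$ receives the degree of $v$, and the crossings with $a$ keep their degrees. A curve missing $c$ is unchanged. The proposition now follows from (P3) and (P2). ∎

## 6. Proof of the theorem

**Theorem 7.** *For every tangle $T$ and every $\kappa\in K$, we have $\kappa\Gamma(T)=\Gamma(T)$ as graded multicurves.*

*Proof.* We first check that $\tau$ normalizes the action of $K$ on graded curves. Suppose that $\tau\kappa=\kappa'\tau$ as mapping classes. Then $\tau\kappa\gamma$ and $\kappa'\tau\gamma$ agree up to a grading shift. The group $K$ preserves $a\cup c$, so by Proposition 6 these two curves have the same multiset of degrees on $a\cup c$. If $\gamma$ misses $a\cup c$, they have the same multiset of all degrees. In either case the shift is zero. The same argument applies to $\tau'$.

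Let $\gamma$ be a component of $\Gamma(T)$. It suffices to show that all curves in the orbit $K\gamma$ have the same multiplicity in $\Gamma(T)$. By Proposition 6, equation (2) and the previous paragraph, we may replace $(T,\gamma)$ by $(gT,g\gamma)$, where $g$ is any word in $\tau^{\pm1}$, $\tau'^{\pm1}$ and $\sigma$.

Lift $\gamma$ to the plane. Traversing $\gamma$ twice moves the lift by a translation, possibly zero. The shears generate $SL_2(\mathbb Z)$, so we may assume that this translation is horizontal. Then the lift has bounded height. Applying the horizontal shear $\tau'$ once more if necessary, we may also assume that $T$ does not join $1$ to $3$.

Suppose that $\gamma$ meets both $b$ and $d$. By Proposition 4(ii), applied to $T$ and to $\sigma T$, its crossings with $b$ and $d$ alternate. The lift then never crosses the same horizontal lattice line twice in succession, so it crosses these lines in monotone order. This contradicts bounded height.

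Hence $\gamma$ misses $b$ or $d$. After applying $\sigma$ if necessary, it misses $d$. Propositions 2 and 4(iii) show that $\gamma$ has the same multiplicity in $\Gamma(T)$ as in $\Gamma(\sigma T)=\sigma\Gamma(T)$. That is, $\gamma$ and $\sigma\gamma$ have the same multiplicity in $\Gamma(T)$. By Lemma 5, $K\gamma=\{\gamma,\sigma\gamma\}$. ∎

*Proof of Theorem 1.* Write $L=T'\cup T$ and $L'=T'\cup\kappa T$. By Theorem 7, equation (2) and (P2), we have $C(\kappa T)\simeq C(T)$ as δ-graded peculiar modules. Every element of $K$ preserves each of the three pairings of the four ends, so the number $e$ in (P4) is the same for $L$ and $L'$. Therefore
$$\widehat{HFL}(L)^{\oplus e}\cong\widehat{HFL}(L')^{\oplus e}$$
up to an overall shift of δ. Comparing dimensions in each degree proves the theorem. ∎
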